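\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{N}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gO}{\mathfrak O}
\newcommand{\gP}{\mathfrak P}
\newcommand{\cL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bs}{\backslash}

\begin{document}

\title[Odd Orthogonal Periods and a Twisted Indicator]{Odd Orthogonal Periods and a Twisted Frobenius--Schur Indicator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hakim and Lansky on orthogonal periods of tame supercuspidal representations of $\GL_n(F)$, where $n$ is odd and $F$ is a nonarchimedean local field of odd residual characteristic. A nonzero period exists exactly when the orthogonal group is split and $-1$ acts trivially, and it is then unique up to a scalar. The proof identifies a sum of multiplicities with a twisted Frobenius--Schur indicator. It uses the fact that the representation is compactly induced, but nothing about the structure of the inducing representation, so it applies equally to representations that are not tame.
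\end{abstract}

\maketitle

\section{Introduction}

We do two things in this paper. First, we prove some elementary facts about compactly induced supercuspidal representations of $\GL_n(F)$, together with a counting formula for profinite groups. Second, we combine them into a new proof of the main theorem of Hakim and Lansky \cite{HL} on distinction by odd orthogonal groups.

\subsection{General theory}

Let $F$ be a nonarchimedean local field of residual characteristic $p\ne 2$, and let $G=\GL_n(F)$. Suppose that an irreducible supercuspidal representation $\pi$ of $G$ is induced from an open, compact-mod-center subgroup. Enlarging the subgroup, we may write $\pi=\ind_K^G\Lambda$, where $K$ is the stabilizer of a lattice chain. We need two properties of $\Lambda$. It is determined by $\pi$ and $K$ (Proposition~\ref{unique}), and its character vanishes at any element of determinant one that fixes a nonzero vector and is not topologically unipotent (Lemma~\ref{vanish}). The first follows from Schur's lemma for the mirabolic subgroup, and the second from the vanishing of Jacquet modules.

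The counting formula (Lemma~\ref{count}) expresses the average of a suitable class function over a coset of a subgroup of index two as a sum over the classes of involutions in that coset. It rests on the existence of square roots in pro-$p$ groups.

\subsection{Odd orthogonal groups}

Now let $n\ge 3$ be odd. A symmetric matrix $\nu\in G$ gives an \emph{orthogonal involution} $\theta_\nu(g)=\nu^{-1}\,{}^tg^{-1}\,\nu$. The fixed points of such an involution $\theta$ form an orthogonal group $G^\theta$. Let $J$ be the matrix with ones on the antidiagonal and zeros elsewhere, and let $\Theta_J$ be the $G$-orbit of $\theta_J$. Theorem~\ref{main} says that, if $\omega$ is the central character of $\pi$, then
\[
\dim\Hom_{G^\theta}(\pi,1)=
\begin{cases}1,&\text{if $\theta\in\Theta_J$ and $\omega(-1)=1$,}\\ 0,&\text{otherwise.}\end{cases}
\]

This was proved in depth zero by Hakim and Mao \cite{HzM}, and for all tame $\pi$, with $F$ of characteristic zero, in \cite{HL}. Hakim \cite{H} went on to treat even $n$, and Zou \cite{Z} treated all supercuspidal representations for all $n$. The proofs in \cite{HL} and \cite{H} rest on the theory of Hakim and Murnaghan \cite{HM}, and the proof in \cite{Z} rests on the simple types of Bushnell and Kutzko \cite{BK}. Each of them descends through the layers of the inducing datum to a finite general linear group, keeps track of a quadratic character along the way, and ends with Deligne--Lusztig theory.

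None of these steps occurs here. We never compute an individual term of Mackey's formula. Instead we show that the terms fall into finite families, and that the sum over each family is the trace of an involution on an intertwining space. That space is zero for every family but one, and for the remaining family it is a line. The sum over this family is therefore $\pm1$, and since it is a sum of dimensions, one term is $1$ and the others vanish. This gives existence, uniqueness and vanishing at once.

Beyond standard facts about compact induction and unimodular forms, the only outside results used to compute the dimension are two classical theorems of Gelfand and Kazhdan, recalled in \S\ref{sec:background}. Tame representations are compactly induced by construction. So are all other irreducible supercuspidal representations of $G$, by \cite[(8.4.1)]{BK}, and with this additional input we recover the odd case of Zou's theorem. We do not treat even $n$.

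Several of the ingredients have earlier sources. The indexing of Mackey's formula by orbits of involutions comes from \cite{HM} and \cite{HL}. Twisted Frobenius--Schur indicators are studied in \cite{KM}, and for the transpose-inverse involution of a finite general linear group in \cite{Go}. The decomposition used in Lemma~\ref{count} is a case of the topological Jordan decomposition \cite{S}, and the lifting of involutions there is the argument behind \cite[Proposition 2.12]{HM}. Lemma~\ref{vanish} is modeled on the vanishing of cuspidal characters of $\GL_n(\mathbb F_q)$ off the primary classes. Finally, uniqueness results like Proposition~\ref{unique} are known through the theory of types \cite{BK}, \cite{P}, and Corollary~\ref{selfdual} is a coarse form of the self-dual type theorem of \cite{Z}. We prove both directly.

\section{Notation and background}\label{sec:background}

The field $F$ may have any characteristic, provided that $p\neq2$. We write $\gO$ for its ring of integers, $\gP=\varpi\gO$ for the maximal ideal, and $q=|\varpi|^{-1}$. The group $G=\GL_n(F)$ has center $Z$ and acts on the space $V=F^n$ of column vectors. We put $\Int(g)(x)=gxg^{-1}$. Representations are smooth and complex, and a tilde denotes the contragredient. Haar measures on compact groups have total mass one.

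An element $u$ of $G$, or of a profinite group, is \emph{topologically unipotent} if $u^{p^j}\to1$ as $j\to\infty$. The closed subgroup generated by $u$ is then a pro-$p$ group. As $p$ is odd, it contains a unique square root $u^{1/2}$ of $u$.

Let $\pi$ be an irreducible supercuspidal representation of $G$. We use the following results of Gelfand and Kazhdan \cite{GK}; see also \cite[\S\S5, 7]{BZ}.
\begin{itemize}
\item[\textbf{GK1.}] For each nonzero $v\in V$, the restriction of $\pi$ to the stabilizer $P_v$ of $v$ is irreducible.
\item[\textbf{GK2.}] The representation $g\mapsto\pi({}^tg^{-1})$ is equivalent to $\tilde\pi$.
\end{itemize}
(GK1 is often stated for row vectors. The two versions are exchanged by $g\mapsto{}^tg^{-1}$.) Since $\pi$ has countable dimension, GK1 and Schur's lemma show that an operator commuting with $\pi(P_v)$ is a scalar.

Call $\pi$ \emph{compactly induced} if $\pi\cong\ind_K^G\Lambda$, where $K\supset Z$ is open, $K/Z$ is compact, and $(\Lambda,W)$ is a finite-dimensional representation of $K$. The space of $\pi$ is then $\bigoplus_{g\in G/K}\pi(g)W$. Hence, for any subgroup $H$ of $G$, we have Mackey's formula
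\begin{equation}\label{mackey}
\Hom_H(\pi,1)\cong\prod_{g\in K\bs G/H}\Hom_{K\cap gHg^{-1}}(\Lambda,1).
\end{equation}
Put ${}^g\Lambda=\Lambda\circ\Int(g^{-1})$. The one-dimensional space $\End_G(\pi)$ is the direct sum, over $g\in K\bs G/K$, of the spaces $\Hom_{K\cap gKg^{-1}}({}^g\Lambda,\Lambda)$. Thus
\begin{equation}\label{intertwine}
\dim\Hom_{K\cap gKg^{-1}}({}^g\Lambda,\Lambda)=
\begin{cases}1,&\text{if }g\in K,\\0,&\text{otherwise.}\end{cases}
\end{equation}
Also, $\ind_K^G\tilde\Lambda$ embeds in the irreducible representation $\tilde\pi$, and so is equivalent to it.

\section{Compactly induced representations: general theory}

The parity of $n$ plays no role in this section.

\subsection{Lattice chains}\label{sec:chains}

Extend the standard basis $v_0,\dots,v_{n-1}$ of $V$ to a sequence $(v_j)_{j\in\Z}$ by the rule $v_{j+n}=\varpi v_j$. Given a factorization $n=em$ into positive integers, put
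\[
L_i=\sum_{j\ge im}\gO v_j,\qquad \cL=\{L_i: i\in\Z\}.
\]
Then $L_0=\gO^n$ and $L_{i+e}=\varpi L_i$. Let $K_e$ be the stabilizer of the set $\cL$ in $G$. Each element of $K_e$ acts on $\cL$ by a shift of the index, and the shift is zero exactly when its determinant is a unit. It follows that $K_e$ is open, contains $Z$, and is compact modulo $Z$. The next lemma is standard.

\begin{lemma}\label{chain}
A compactly induced irreducible supercuspidal representation of $G$ is induced from $K_e$ for some divisor $e$ of $n$.
\end{lemma}

\begin{proof}
By induction in stages, it is enough to conjugate the given inducing subgroup $K'$ into some $K_e$. With $\|\cdot\|_0$ the sup norm on $V$, define a norm
\[
\|v\|=\max_{k\in K'/Z}|\det k|^{-1/n}\,\|kv\|_0 .
\]
Then $\|kv\|=|\det k|^{1/n}\|v\|$ for $k\in K'$. Since $K'\supset Z$, we have $|\det K'|=q^{m\Z}$ with $n=em$. Let $L_i'$ be the closed ball of radius $q^{-i/e}$. The group $K'$ permutes these lattices, and $L'_{i+e}=\varpi L_i'$. An element $k\in K'$ with $|\det k|=q^{-m}$ maps $L_i'$ onto $L_{i+1}'$, so $[L_i':L_{i+1}']=q^m$. A basis of $L_0'$ adapted to the flag formed by the $L_i'/\varpi L_0'$, for $0\le i\le e$, now gives $g\in G$ with $gL_i'=L_i$ for all $i$.
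\end{proof}

From now on, $K=K_e$ and $\pi=\ind_K^G\Lambda$ is irreducible and supercuspidal. We write $W$ for the space of $\Lambda$ and $\chi$ for its character.

\subsection{Uniqueness of the inducing representation}

\begin{proposition}\label{unique}
If $\Lambda'$ is a representation of $K$ with $\ind_K^G\Lambda'\cong\pi$, then $\Lambda'\cong\Lambda$.
\end{proposition}

\begin{proof}
Identify $G/K$ with the $G$-orbit of the chain $\cL$. The space of $\pi$ has two decompositions, $\bigoplus_c W_c$ and $\bigoplus_c W'_c$, indexed by the chains $c$ in this orbit. They satisfy $\pi(g)W_c=W_{gc}$ and $\pi(g)W'_c=W'_{gc}$, and $K$ acts on $W_\cL$ and $W'_\cL$ by $\Lambda$ and $\Lambda'$. We show that $W_\cL=W'_\cL$.

Fix a Haar measure on $V$. For $v\ne0$, let $h(v,c)$ be the volume of the smallest lattice in $c$ containing $v$. Then $h(gv,gc)=|\det g|\,h(v,c)$. The function $h(\cdot,c)$, even if known only up to a positive factor, determines $c$. Indeed, the members of $c$ are the sets $\{0\}\cup\{v:h(v,c)\le t\}$ with $t>0$.

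Let $A_v$ be the operator that acts by the scalar $h(v,c)$ on each $W_c$. Define $A'_v$ in the same way using the $W'_c$. Then
\[
\pi(g)A_v\pi(g)^{-1}=|\det g|^{-1}A_{gv},\qquad
\pi(g)A'_v\pi(g)^{-1}=|\det g|^{-1}A'_{gv}.
\]
So $T_v=A_v^{-1}A'_v$ satisfies $\pi(g)T_v\pi(g)^{-1}=T_{gv}$. Taking $g\in P_v$, we see from GK1 that $T_v$ is a scalar $\lambda$. Taking $g$ arbitrary, we see that $\lambda$ does not depend on $v$.

Let $w\in W'_\cL$, and write $w=\sum_c w_c$ with $w_c\in W_c$. If $w_c\ne0$, then the equation $A'_vw=\lambda A_vw$ gives $h(v,\cL)=\lambda h(v,c)$ for all $v\neq 0$, and therefore $c=\cL$. Thus $W'_\cL\subset W_\cL$. The reverse inclusion follows by symmetry.
\end{proof}

\subsection{Vanishing of the character}

\begin{lemma}\label{vanish}
Suppose that $k\in K$ has determinant $1$ and has $1$ as an eigenvalue. If $k$ is not topologically unipotent, then $\chi(k)=0$.
\end{lemma}

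\begin{proof}
The element $k$ fixes every $L_i$, so it lies in $\GL_n(\gO)$. Its reduction modulo $\gP$ has the eigenvalue $1$ but is not unipotent. Applying Hensel's lemma to the characteristic polynomial, we obtain a decomposition $V=V_1\oplus V_2$ into nonzero $k$-stable subspaces such that the eigenvalues of $k$ on $V_1$ have residue $1$ and those on $V_2$ do not.

The group $N=1+\Hom_F(V_2,V_1)$ is the unipotent radical of a proper parabolic subgroup. We have $N\cap K=1+\mathfrak n$, where $\mathfrak n$ is the lattice of those $Y\in\Hom_F(V_2,V_1)$ that map each $L_i$ into itself. For $Y\in\mathfrak n$,
\[
(1+Y)\,k\,(1+Y)^{-1}=k\,(1+k^{-1}Yk-Y).
\]
The map $Y\mapsto k^{-1}Yk-Y$ preserves $\mathfrak n$. Its eigenvalues are the numbers $\alpha_1^{-1}\alpha_2-1$, with $\alpha_i$ an eigenvalue of $k$ on $V_i$, and these are units. Hence it is a bijection of $\mathfrak n$, and every element of $k(N\cap K)$ is conjugate to $k$ in $K$. Consequently,
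\[
\chi(k)=\tr\Big(\Lambda(k)\int_{N\cap K}\Lambda(y)\,dy\Big).
\]
Since $\pi$ is supercuspidal, $\Hom_N(\pi,1)=0$. By \eqref{mackey}, $\Hom_{N\cap K}(\Lambda,1)=0$, so the integral is the zero operator.
\end{proof}

\subsection{A counting formula}

Let $\Gamma$ be a profinite group that has an open pro-$p$ subgroup, and let $\Delta$ be an open subgroup of index two. For $x\in\Gamma$, let $\Delta_x$ be the centralizer of $x$ in $\Delta$, and let $\Delta_x^{\rm tu}$ be the set of its topologically unipotent elements. Give the coset $\Gamma-\Delta$ its invariant measure of mass one.

\begin{lemma}\label{count}
Let $f$ be a locally constant function on $\Gamma-\Delta$ that is invariant under conjugation by $\Delta$. Assume that $f(b)=0$ unless $b^2$ is topologically unipotent. Then
\[
\int_{\Gamma-\Delta}f(b)\,db=\sum_x\int_{\Delta_x^{\rm tu}}f(u^{1/2}x)\,du,
\]
where $x$ runs over representatives for the $\Delta$-conjugacy classes of involutions in $\Gamma-\Delta$, and $du$ is the Haar measure of $\Delta_x$.
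\end{lemma}

\begin{proof}
Consider the pairs $(x,u)$ in which $x\in\Gamma-\Delta$ is an involution and $u\in\Delta_x^{\rm tu}$. The map $(x,u)\mapsto u^{1/2}x$ is a bijection from these pairs to the elements $b\in\Gamma-\Delta$ with $b^2$ topologically unipotent. Its inverse is given by $u=b^2$ and $x=u^{-1/2}b$. If $\Gamma$ is finite, the formula follows, because the class of $x$ has $|\Delta|/|\Delta_x|$ elements.

In general, choose an open normal pro-$p$ subgroup $U$ of $\Gamma$, contained in $\Delta$, such that $f$ is constant on cosets of $U$. Denote images modulo $U$ by a bar. An element is topologically unipotent if and only if its image is. If $\bar b\in\bar\Gamma-\bar\Delta$ is an involution, it lifts to the involution $(b^2)^{-1/2}b$. If $x$ and $x'$ are involutions with $\bar x=\bar x'$, then $x$ inverts $x'x\in U$. It therefore inverts $w=(x'x)^{1/2}\in U$, and $wxw^{-1}=w^2x=x'$.

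It follows that the classes of involutions in $\Gamma-\Delta$ and in $\bar\Gamma-\bar\Delta$ correspond bijectively. It also follows that $\Delta_x\to\bar\Delta_{\bar x}$ is onto: if $\bar\delta$ centralizes $\bar x$, then $\delta x\delta^{-1}=wxw^{-1}$ for some $w\in U$, and $w^{-1}\delta\in\Delta_x$. So neither side of the formula changes when we pass to the finite group $\bar\Gamma$.
\end{proof}

\section{Parameters for tame supercuspidal representations}\label{sec:tame}

The main theorem of \cite{HL} also expresses the sign $\omega(-1)$ in terms of the parameters of a tame representation. We read this off from the definitions, for which we follow \cite[\S\S2, 4]{HL}. The notation of this section is not used in the computation of the periods.

Let $\Psi=(\vec{\mathbf G},y,\rho,\vec\phi)$ be a generic cuspidal $G$-datum. Yu's construction \cite{Y} (see also \cite[\S3]{HM}) attaches to it an open, compact-mod-center group $K^0J^1\cdots J^d$ with $K^0\supset Z$, and a finite-dimensional representation $\kappa=\kappa_{-1}\otimes\kappa_0\otimes\cdots\otimes\kappa_d$ of this group. The tame supercuspidal representation $\pi(\Psi)$ is induced from $\kappa$. In particular, it is compactly induced in our sense.

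For $k\in K^0$, we have $\kappa_{-1}(k)=\rho(k)$ and $\kappa_d(k)=\phi_d(k)$. For $0\le i<d$, the operator $\kappa_i(k)$ is $\phi_i(k)$ times the value of a Weil representation at the symplectic automorphism of $J^{i+1}/J^{i+1}_+$ given by conjugation by $k$. This automorphism is trivial when $k\in Z$. So if $\omega$ is the central character of $\pi(\Psi)$, and $\omega'$ is that of $\rho'=\rho\otimes\prod_i(\phi_i|K^0)$, then
\begin{equation}\label{yu}
\omega(-1)=\omega'(-1).
\end{equation}

Suppose that $\Psi$ comes from an $F$-admissible quasicharacter $\varphi$ of $E^\times$, with Howe factorization $\varphi=\varphi_{-1}\prod_{i\ge0}\varphi_i\circ N_{E/E_i}$. Then $\phi_i=\varphi_i\circ\det$ on $\GL_{[E:E_i]}(E_i)$, so $\phi_i(-1)=\varphi_i(N_{E/E_i}(-1))$. If $E=E_0$, then $\rho$ and $\varphi_{-1}$ are trivial. Otherwise, $\rho$ extends the inflation of the cuspidal representation of a finite general linear group attached to the reduction of $\varphi_{-1}|\gO_E^\times$. The central character of that cuspidal representation is the restriction of the reduced character. In both cases $\rho(-1)$ is the scalar $\varphi_{-1}(-1)$, and therefore
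\begin{equation}\label{howe}
\omega(-1)=\varphi(-1).
\end{equation}

\section{Orthogonal involutions}

For the rest of the paper, $n\ge3$ is odd.

\subsection{The norm map}

It will be useful to allow matrices that are not symmetric. For any $\nu\in G$, define
\[
\theta_\nu(g)=\nu^{-1}\,{}^tg^{-1}\,\nu,\qquad \Nm(\theta_\nu)=\nu^{-1}\,{}^t\nu .
\]
The automorphism $\theta_\nu$ determines $\nu$ up to a scalar, so $\Nm(\theta_\nu)$ is well defined. It equals $1$ exactly when $\theta_\nu$ is an orthogonal involution. The group $G$ acts on these automorphisms by $g\cdot\beta=\Int(g)\,\beta\,\Int(g)^{-1}$. We have
\[
\Int(g)\,\theta_\nu=\theta_{\nu g^{-1}},\qquad g^{-1}\cdot\theta_\nu=\theta_{{}^tg\nu g}.
\]
Direct calculation gives, for $\beta=\theta_\nu$,
\begin{equation}\label{norm}
\beta^2=\Int(\Nm\beta),\qquad \Nm(g\cdot\beta)=g(\Nm\beta)g^{-1},\qquad \Nm(\Int(g)\beta)=g\,\beta(g)\Nm\beta .
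\end{equation}
For an orthogonal involution $\theta$, let $G_\theta$ be its stabilizer in $G$, and let $H_\theta$ be the special orthogonal group $G^\theta\cap\mathrm{SL}_n(F)$. Then $G^\theta=\{\pm1\}\times H_\theta$.

\begin{lemma}\label{odd}
Let $\beta=\theta_\nu$ with $\nu\in G$, and let $\theta$ be an orthogonal involution.
\begin{enumerate}
\item $\Nm\beta$ has determinant $1$ and has $1$ as an eigenvalue. In particular, if $\beta^2=1$, then $\beta$ is an orthogonal involution.
\item Every element of $H_\theta$ has $1$ as an eigenvalue.
\item $G_\theta=Z\times H_\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\Nm\beta-1=\nu^{-1}({}^t\nu-\nu)$, and a skew-symmetric matrix of odd size is singular. If $\beta^2=1$, then $\Nm\beta$ is a scalar, which must be $1$.

(2) If $h\in H_\theta$, then $h^{-1}$ is conjugate to ${}^th$. So $\det(1-h)=\det(1-h^{-1})=\det(h-1)=-\det(1-h)$.

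(3) This is also observed in \cite[\S6.1]{HL}. Write $\theta=\theta_\mu$. An element $g$ lies in $G_\theta$ when ${}^tg\mu g=a\mu$ for some $a\in F^\times$. Then $(\det g)^2=a^n$, so $z=a^{(1-n)/2}\det g$ satisfies $z^2=a$ and $z^n=\det g$. Hence $z^{-1}g\in H_\theta$. Clearly $Z\cap H_\theta=1$.
\end{proof}

\subsection{Involutions that preserve the chain}

For a lattice $L$ and $\nu\in G$, let $L^\nu$ be the set of $v\in V$ such that ${}^tw\,\nu\,v\in\gO$ for all $w\in L$. Then $(gL)^\nu=\theta_\nu(g)L^\nu$. The number ${}^tv_aJv_b$ is $\varpi^{r}$ if $a+b=n-1+rn$, and is zero if there is no such integer $r$. It follows that $L_i^J=L_{-i}$, and hence that $\theta_J(K)=K$.

\begin{corollary}\label{selfdual}
We have $\tilde\Lambda\circ\theta_J\cong\Lambda$.
\end{corollary}

\begin{proof}
By GK2, $\ind_K^G(\tilde\Lambda\circ\theta_J)\cong\tilde\pi\circ\theta_J\cong\pi$. Apply Proposition~\ref{unique}.
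\end{proof}

\begin{lemma}\label{split}
Every orthogonal involution in $\Int(K)\,\theta_J$ belongs to $\Theta_J$.
\end{lemma}

\begin{proof}
Such an involution is $\theta_\nu$, with $\nu=Jk$ symmetric and $k\in K$. Then $L_i^\nu=k^{-1}L_{-i}=L_{a-i}$ for some integer $a$ independent of $i$. Replacing $\nu$ by $\varpi^{-1}\nu$ leaves $\theta_\nu$ unchanged and replaces $a$ by $a+e$. Since $e$ divides $n$, it is odd, so we may assume that $a$ is even. The lattice $L_{a/2}$ is then self-dual, and ${}^tg\nu g\in\GL_n(\gO)$ for some $g\in G$.

As $p\ne2$, a symmetric matrix in $\GL_n(\gO)$ is determined up to congruence by its determinant modulo squares of units \cite[92:1]{O}. As $n$ is odd, the matrices $\varepsilon J$ with $\varepsilon\in\gO^\times$ realize both classes of determinants. Thus $\nu$ is congruent to a scalar multiple of $J$.
\end{proof}

\section{Orthogonal periods}

We keep the representation $\pi=\ind_K^G(\Lambda)$ of \S\ref{sec:chains}. For an orthogonal involution $\theta$, the group $K\cap H_\theta$ is compact, and we put
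\[
d(\theta)=\dim\Hom_{K\cap H_\theta}(\Lambda,1)=\int_{K\cap H_\theta}\chi(u)\,du .
\]
This depends only on the $K$-orbit of $\theta$. By Lemma~\ref{odd}(3), the map $g\mapsto g\cdot\theta$ identifies $K\bs G/H_\theta$ with the set of $K$-orbits in the $G$-orbit $\Theta$ of $\theta$. So \eqref{mackey} becomes
\begin{equation}\label{sum}
\dim\Hom_{H_\theta}(\pi,1)=\sum_{\theta'\in K\bs\Theta}d(\theta').
\end{equation}
Our plan is to evaluate a single integral in two ways. The first evaluation is a sum of numbers $d(\theta')$. The second is $0$ or $\pm1$.

\subsection{The indicator as a sum of multiplicities}

Fix an orthogonal involution $\theta$. The group $Q=K\cap\theta(K)$ is open, $\theta$-stable, and compact modulo $Z$. Since $\theta$ inverts the elements of $Z$, we may define the twisted Frobenius--Schur indicator
\[
I(\theta)=\int_{Q/Z}\chi(k\,\theta(k))\,dk .
\]

\begin{proposition}\label{first}
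We have $I(\theta)=\sum_{\theta'}d(\theta')$, where $\theta'$ runs over representatives for the $Q$-orbits of orthogonal involutions in $\Int(Q)\,\theta$.
\end{proposition}

\begin{proof}
Let $\Delta=\Int(Q)\cong Q/Z$, and let $\Gamma=\Delta\cup\Delta\theta\cong\Delta\rtimes\langle\theta\rangle$. This is a profinite group with an open pro-$p$ subgroup. For $\beta=\Int(k)\theta\in\Delta\theta$, put
\[
f(\beta)=\chi(\Nm\beta)=\chi(k\,\theta(k)).
\]
By \eqref{norm}, $f$ is invariant under conjugation by $\Delta$. If $f(\beta)\ne0$, then $\Nm\beta$ is topologically unipotent by Lemmas~\ref{odd}(1) and~\ref{vanish}, and hence so is $\beta^2=\Int(\Nm\beta)$. Thus Lemma~\ref{count} applies, and the left side of its formula is $I(\theta)$.

By Lemma~\ref{odd}(1), the involutions $\theta'\in\Delta\theta$ are orthogonal. Each satisfies $\theta'(K)=\theta(K)$, so $K\cap H_{\theta'}\subset Q$. By Lemma~\ref{odd}(3), $\Int$ is therefore an isomorphism of $K\cap H_{\theta'}$ onto the centralizer $\Delta_{\theta'}$. For topologically unipotent $u\in K\cap H_{\theta'}$, \eqref{norm} gives
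\[
f(\Int(u^{1/2})\,\theta')=\chi(u^{1/2}\,\theta'(u^{1/2}))=\chi(u).
\]
So the term attached to $\theta'$ in Lemma~\ref{count} is the integral of $\chi$ over the topologically unipotent elements of $K\cap H_{\theta'}$. By Lemmas~\ref{odd}(2) and~\ref{vanish}, $\chi$ vanishes on the rest of this group. The term is therefore $d(\theta')$.
\end{proof}

\subsection{The indicator as a trace}

\begin{proposition}\label{second}
If $\theta\in\Int(K)\,\theta_J$, then $I(\theta)=\pm1$. Otherwise $I(\theta)=0$.
\end{proposition}

\begin{proof}
Let $Q/Z$ act on $W\otimes W$ by $R(k)=\Lambda(k)\otimes\Lambda(\theta(k))$, and let $s$ interchange the two factors. Then $sR(k)s=R(\theta(k))$ and $\tr(sR(k))=\chi(k\,\theta(k))$. Averaging over $Q/Z$, we find that $I(\theta)$ is the trace of $s$ on the space
\[
(W\otimes W)^Q\cong\Hom_Q(\tilde\Lambda\circ\theta,\Lambda).
\]
Write $\theta=\Int(g)\,\theta_J$ with $g\in G$. Then $\theta(K)=gKg^{-1}$ and $\theta=\theta^{-1}=\theta_J\Int(g^{-1})$, so $\tilde\Lambda\circ\theta\cong{}^g\Lambda$ by Corollary~\ref{selfdual}. By \eqref{intertwine}, the space above is a line if $g\in K$ and is zero otherwise. Since $s^2=1$, the assertion follows.
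\end{proof}

\subsection{Main results}

\begin{theorem}\label{main}
Let $n\ge3$ be odd and $p\neq 2$. Let $\pi$ be an irreducible supercuspidal representation of $\GL_n(F)$ that is tame or, more generally, compactly induced. Let $\omega$ be its central character, and let $\theta$ be an orthogonal involution. Then $\Hom_{G^\theta}(\pi,1)$ is nonzero if and only if $\theta\in\Theta_J$ and $\omega(-1)=1$, and in that case it has dimension one.

If $\pi$ is attached to an $F$-admissible quasicharacter $\varphi$, then $\omega(-1)=\varphi(-1)$. If $\pi$ is attached to a cuspidal $G$-datum $(\vec{\mathbf G},y,\rho,\vec\phi)$, then $\omega(-1)=\omega'(-1)$, where $\omega'$ is the central character of $\rho'$.
\end{theorem}

\begin{proof}
By Lemma~\ref{chain}, we may take $\pi=\ind_K^G\Lambda$ as above. We compare Propositions~\ref{first} and~\ref{second}, remembering that the numbers $d(\theta')$ are nonnegative integers.

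If an orthogonal involution $\theta'$ lies outside $\Int(K)\,\theta_J$, then $0\le d(\theta')\le I(\theta')=0$. For $\theta_J$ we have $Q=K$, so the sum of the $d(\theta')$ over the $K$-orbits of orthogonal involutions in $\Int(K)\,\theta_J$ is $I(\theta_J)=\pm1$. The sign must be positive. Therefore $d$ equals $1$ on exactly one $K$-orbit of orthogonal involutions and vanishes on all the others. This orbit lies in $\Int(K)\,\theta_J$, and hence in $\Theta_J$ by Lemma~\ref{split}.

Now \eqref{sum} shows that $\Hom_{H_\theta}(\pi,1)$ has dimension one if $\theta\in\Theta_J$ and is zero otherwise. Since $G^\theta=\{\pm1\}\times H_\theta$, the space $\Hom_{G^\theta}(\pi,1)$ equals $\Hom_{H_\theta}(\pi,1)$ if $\omega(-1)=1$ and is zero if $\omega(-1)=-1$. The last two assertions are \eqref{howe} and \eqref{yu}.
\end{proof}

\begin{thebibliography}{HzM}

\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations of the group $\GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31} (1976), no.~3, 1--68.

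\bibitem[BK]{BK} C. J. Bushnell and P. C. Kutzko, \emph{The admissible dual of $\GL(N)$ via compact open subgroups}, Ann. of Math. Stud. 129, Princeton University Press, 1993.

\bibitem[GK]{GK} I. M. Gelfand and D. A. Kazhdan, \emph{Representations of the group $\GL(n,K)$ where $K$ is a local field}, in Lie groups and their representations (Budapest, 1971), Halsted, 1975, 95--118.

\bibitem[Go]{Go} R. Gow, \emph{Properties of the characters of the finite general linear group related to the transpose-inverse involution}, Proc. London Math. Soc. (3) \textbf{47} (1983), 493--506.

\bibitem[H]{H} J. Hakim, \emph{Tame supercuspidal representations of $\GL_n$ distinguished by orthogonal involutions}, Represent. Theory \textbf{17} (2013), 120--175.

\bibitem[HL]{HL} J. Hakim and J. Lansky, \emph{Distinguished tame supercuspidal representations and odd orthogonal periods}, Represent. Theory \textbf{16} (2012), 276--316; arXiv:1108.5114.

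\bibitem[HzM]{HzM} J. Hakim and Z. Mao, \emph{Cuspidal representations associated to $(\GL(n),\mathrm O(n))$ over finite fields and $p$-adic fields}, J. Algebra \textbf{213} (1999), 129--143.

\bibitem[HM]{HM} J. Hakim and F. Murnaghan, \emph{Distinguished tame supercuspidal representations}, Int. Math. Res. Pap. IMRP 2008, no.~2, Art. ID rpn005.

\bibitem[KM]{KM} N. Kawanaka and H. Matsuyama, \emph{A twisted version of the Frobenius--Schur indicator and multiplicity-free permutation representations}, Hokkaido Math. J. \textbf{19} (1990), 495--508.

\bibitem[O]{O} O. T. O'Meara, \emph{Introduction to quadratic forms}, Grundlehren Math. Wiss. 117, Springer, 1963.

\bibitem[P]{P} V. Paskunas, \emph{Unicity of types for supercuspidal representations of $\GL_N$}, Proc. London Math. Soc. (3) \textbf{91} (2005), 623--654.

\bibitem[S]{S} L. Spice, \emph{Topological Jordan decompositions}, J. Algebra \textbf{319} (2008), 3141--3163.

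\bibitem[Y]{Y} J.-K. Yu, \emph{Construction of tame supercuspidal representations}, J. Amer. Math. Soc. \textbf{14} (2001), 579--622.

\bibitem[Z]{Z} J. Zou, \emph{Supercuspidal representations of $\GL_n(F)$ distinguished by an orthogonal involution}, arXiv:2011.07349.

\end{thebibliography}

\end{document}
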